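\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\col}{\mathrm{col}}

\title{Parameterized hardness of planar graph edit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isomorphism of planar graphs can be tested in linear time. We consider the version of this problem that allows errors: can two planar graphs with $n$ vertices be made isomorphic by inserting and deleting at most $k$ edges? We show that this problem is W[1]-hard in terms of $k$. This holds for connected graphs of treewidth two with bounded degree and pathwidth, and also for 3-connected planar graphs. Under the Exponential Time Hypothesis, the running time $n^{O(k)}$ of exhaustive search cannot be improved to $f(k)n^{o(k/\log k)}$, and there is no fixed-parameter approximation scheme. The proof combines a twist, which forces a cut but leaves its position free, with a series-parallel graph that can be cut in two ways with almost the same outcome.
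\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two graphs can fail to be isomorphic and still differ very little. A standard measure of the difference is the \textit{edit distance} $d(G,H)$, \textit{i.e.} the least number of edges that must be inserted into or deleted from $G$ to obtain a graph isomorphic to $H$. It is widely used in pattern recognition and chemistry, and computing it amounts to finding a maximum common subgraph (see \cite{AKKV, Grohe}). Deciding whether $d(G,H)=0$ is the graph isomorphism problem. It takes linear time for planar graphs \cite{HW}, and polynomial time for graphs of bounded treewidth \cite{Bod} or bounded degree \cite{Luks}. Here we ask whether such algorithms can tolerate a small number of errors.

\vspace{0.08in}
\textsc{planar edit distance.} \textit{Given two planar graphs $G,H$ with $n$ vertices each and an integer $k$, is $d(G,H)\leq k$?}
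\vspace{0.08in}

One can delete at most $k$ edges from $G$ and $H$ in all possible ways, and test the results for isomorphism. This takes time $n^{O(k)}$. The question is whether the problem is \textit{fixed-parameter tractable}, \textit{i.e.} solvable in time $f(k)n^{O(1)}$ for a computable function $f$.

When $k$ is unrestricted, edit distance is hard for very simple graphs. Grohe, Rattan and Woeginger proved NP-hardness for trees \cite{GRW}, and Blumenthal for graphs of maximum degree two \cite[Proposition 3.5]{Blum}. Akutsu, Melkman and Tamura proved that finding a maximum common connected subgraph is NP-hard for labelled 3-outerplanar graphs of degree at most four \cite{AMT}. For more on restricted classes, see the recent paper of Limmer and Kriege \cite{LK}. B\"ulte, Mayer, M\"uller and Mutzel compute the edit distance of planar graphs, and of graphs of bounded treewidth, in time $(4+\varepsilon)^n n^{O(1)}$ \cite{BMMM}. Neither NP-hardness nor bounds of this kind tell us what happens for small $k$.

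Several neighboring problems are tractable when the number of differences is small. Marx and Schlotter showed that deciding whether $H$ arises from $G$ by deleting $k$ vertices is fixed-parameter tractable if $H$ is a tree, or if both graphs are planar and $H$ is 3-connected \cite{MS}. Bulteau and Komusiewicz proved the same for cutting two strings into the same $k$ pieces \cite{BK}, and Hamm, Klute, M\"unch, Parada and Rutter for the deletion distance between two embeddings of one planar graph \cite{HKMPR}. If edges may only be deleted from $G$, and both graphs are connected with bounded degree and treewidth, then there is a polynomial algorithm for all $k$, due to Matou\v{s}ek and Thomas \cite{MT}. To our knowledge, the parameterized complexity of edit distance itself was not known, either for planar graphs or for graphs of bounded treewidth.

In this paper, we settle both cases. We prove that \textsc{planar edit distance} is W[1]-hard, even for connected unlabelled graphs of treewidth two whose degree and pathwidth are bounded by absolute constants (Theorem \ref{main}). So the three restrictions above, each of which makes isomorphism easy, do not suffice even together. Under the Exponential Time Hypothesis (ETH), the exponent of exhaustive search is optimal for these graphs up to a logarithmic factor, and the distance cannot be approximated arbitrarily well in time $f(k)n^{O(1)}$. We also prove W[1]-hardness for 3-connected planar graphs (Theorem \ref{main3}), and for the vertex deletion distance of graphs of bounded degree and pathwidth (Theorem \ref{mainv}).

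The reduction compares two rings with one ring of double length. These graphs agree except for a twist, as in the simplest case of the construction of Cai, F\"urer and Immerman \cite{CFI}. The twist forces us to cut the rings, but it can be moved to any position, so the cut makes a choice. The difficulty is to pass this choice to the rest of the graph: if both graphs are cut in the same way, no trace of it remains. We build the rings from pieces that can be cut in two ways, releasing different trees and leaving isomorphic remainders. The isomorphism shifts a sequence of branches by one step, a device familiar from constructions of pseudo-similar vertices \cite{GK}.

We collect definitions and known hardness results in Section \ref{pre}, and describe the basic piece in Section \ref{conv}. Section \ref{red} gives the reduction and proves that it is correct (Theorem \ref{works}). In Section \ref{three}, we make the graphs 3-connected. The lower bounds are deduced in Section \ref{compl}.

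\section{Preliminaries: distances, colors, and constraints}\label{pre}

\subsection{Edit distance and width.} Graphs are finite and simple unless we call them multigraphs. Whenever we compare $G$ and $H$ below, they have the same number of vertices and the same number of edges.

Let $\sigma:V(G)\to V(H)$ be a bijection. An edge of $G$ is \textit{lost} if its image is not an edge of $H$. An edge of $H$ is \textit{missed} if it is not the image of an edge of $G$. A pair of vertices of $G$ is an \textit{error} if it is a lost edge or its image is a missed edge. Thus $\sigma$ is an isomorphism from $G$ without the lost edges to $H$ without the missed edges. The distance $d(G,H)$ is the least number of errors over all $\sigma$. We denote the least number of lost edges by $\ell(G,H)$. There are as many lost edges as missed ones, so $d(G,H)=2\ell(G,H)$.

If the vertices are colored, and each color occurs equally often in $G$ and $H$, we define $d_{\col}$ and $\ell_{\col}$ by allowing only bijections that preserve colors.

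A \textit{path decomposition} of a graph is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. The \textit{pathwidth} is at most $w$ if there is such a sequence with at most $w+1$ vertices in each bag. A graph has \textit{treewidth} at most two if and only if it can be reduced to the empty graph by deleting vertices of degree at most one, suppressing vertices of degree two, and merging parallel edges. Such graphs are planar.

\subsection{Removing colors.} Let $G,H$ be colored with positive integers, and let their degrees be at most $\Delta_0$, where $\Delta_0\geq1$. To every vertex of color $\gamma$, attach $4\Delta_0+2$ pendant paths with $\gamma$ new vertices each. Call these paths \textit{legs}. Now forget the colors, and denote the resulting graphs by $G',H'$.

\begin{lemma}\label{colors} We have $d(G',H')=d_{\col}(G,H)$.
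\end{lemma}

\begin{proof} A color preserving bijection extends over the legs without new errors. So $d(G',H')\leq d_{\col}(G,H)$.

Conversely, let $\sigma:V(G')\to V(H')$ be any bijection. In both graphs, the old vertices are exactly those of degree at least three. Call a leg of $G'$ \textit{intact} if none of its new vertices lies in an error. Call an old vertex $v$ \textit{good} if it has at least three intact legs, and \textit{bad} otherwise. If $v$ is good, then $\sigma(v)$ has degree at least three, so it is old. Moreover, $\sigma$ maps the neighborhood of each new vertex of an intact leg onto the neighborhood of its image. Hence an intact leg of $v$ is mapped onto a whole leg of $\sigma(v)$, and $v,\sigma(v)$ have the same color.

Let $b$ be the number of bad vertices. Each has at least $4\Delta_0$ legs that are not intact, and an error spoils at most two legs. So at least $2\Delta_0b$ errors of $\sigma$ contain a new vertex. Restrict $\sigma$ to the good vertices, and extend this arbitrarily to a color preserving bijection $\pi:V(G)\to V(H)$. At most $2\Delta_0b$ errors of $\pi$ contain a bad vertex. All its other errors are errors of $\sigma$ that contain no new vertex. Hence $\pi$ has no more errors than $\sigma$.
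\end{proof}

\subsection{Constraint problems.} An instance of \textsc{binary csp} consists of variables, a finite alphabet $\Sigma$, and constraints. Each constraint lists the allowed pairs of values for two distinct variables. We write $r$ for the number of constraints and $N$ for the size of the instance, and use the following known results.

\begin{thm}\label{known} \
\begin{enumerate}
\item Satisfiability of \textsc{binary csp} is W[1]-hard in terms of $r$, since it includes \textsc{clique} \cite{DF}.
\item Under ETH, it cannot be decided in time $f(r)N^{o(r/\log r)}$ for any computable $f$ \cite[Section 6]{Marx} (see also \cite{CDNW}).
\item Under ETH, there is $\varepsilon_0>0$ such that no algorithm with running time $f(r)N^{O(1)}$, for a computable $f$, distinguishes satisfiable instances from those in which every assignment violates at least $\varepsilon_0r$ constraints \cite{GLRSW}.
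\end{enumerate}
\end{thm}

In \cite{GLRSW}, the parameter is the number $v$ of variables. To obtain the form above, replace the constraints on a pair of variables, if they make up a fraction $w$ of all constraints, by $\lceil wv^2\rceil$ copies of their conjunction. Then $r\leq 2v^2$, and the gap is at worst halved. We may assume that each constraint allows some pair, since otherwise the instance is visibly unsatisfiable.

It is convenient to put the values on the edges of a multigraph of bounded degree. We do this by the expander replacement of Papadimitriou and Yannakakis \cite{PY}. It uses the following fact. There is a constant $D\geq3$ such that, for every $h$, one can construct in time polynomial in $h$ a loopless multigraph on $h$ vertices, of degree less than $D$, in which at least $|X|$ edges leave every set $X$ of at most $h/2$ vertices.

An \textit{agreement instance} $\Phi$ consists of a loopless multigraph $(I,E)$ with all degrees between $1$ and $D$, an alphabet $\Sigma$, and a nonempty list of maps $E_i\to\Sigma$ for each $i\in I$. Here $E_i$ is the set of edges at $i$. We call the elements of $I$ \textit{nodes}. A \textit{choice} picks one map from each list. It \textit{violates} an edge if the maps picked at the two ends give this edge different values. Let $\unsat(\Phi)$ be the least number of violated edges.

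\begin{lemma}\label{agree} From an instance of \textsc{binary csp} with $r$ constraints, one can compute in polynomial time an agreement instance $\Phi$ with $2r\leq|E|\leq(D+1)r$ and the following properties. If the instance is satisfiable, then $\unsat(\Phi)=0$. In any case, some assignment violates at most $2\unsat(\Phi)$ constraints.
\end{lemma}

\begin{proof} Take a node for each constraint, and a node for each occurrence of a variable in a constraint. Join each constraint to its two occurrences. Join the occurrences of each variable by a multigraph as above. The list of a constraint consists of its allowed pairs, and the list of an occurrence consists of all constant maps. The bounds on $|E|$ and the first property are clear.

Given a choice, assign to each variable a value that is most frequent among its occurrences. Any other value is taken by at most half of these occurrences, and all expander edges leaving that set are violated. So the number of occurrences that differ from the assignment is at most twice the number of violated expander edges. A constraint that fails is adjacent to such an occurrence, or is incident to a violated edge. This gives the second property.
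\end{proof}

\section{Two ways to cut a converter}\label{conv}

Fix an agreement instance $\Phi$, and put $m=23$. Add two new symbols $s,t$ to $\Sigma$. Call the elements of $T=\Sigma\cup\{s,t\}$ \textit{types}, and order them arbitrarily.

Let $e\in E$ and $0\leq h\leq m$. An \textit{$(e,h)$-block} is a path with $|T|+1$ vertices. Its first vertex is the \textit{root}, and has color $(e,h,*)$. The others are \textit{ports}, and have colors $(e,h,a)$, $a\in T$, in order. A \textit{link of type $a$} is an edge from the port of color $(e,h-1,a)$ in an $(e,h-1)$-block to the root of an $(e,h)$-block. The colors of the ends of an edge thus show whether it is a link, and of which type. Once a link is deleted, the two blocks keep no record of its type.

For a word $w=w_1\dots w_m$ over $T$, the \textit{chain} $C_e(w)$ consists of one $(e,h)$-block $B_h$ for each $h=0,\dots,m$, with $B_{h-1}$ joined to $B_h$ by a link of type $w_h$. A chain is a tree. The root of $B_0$ is its \textit{front}, and the root of $B_m$ is its \textit{rear}.

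For distinct types $a,b$, the \textit{converter} $K_e(a,b)$ consists of a \textit{left hub} $u$, a \textit{right hub} $v$, and the following disjoint chains:
\begin{enumerate}
\item for $h=0,\dots,m$, the chain $C_e(a^hb^{m-h})$, with its front joined to $u$ and its rear joined to $v$;
\item a \textit{pendant chain} $C_e(a^m)$, with its front joined to $u$;
\item a \textit{pendant chain} $C_e(b^m)$, with its rear joined to $v$.
\end{enumerate}
A chain in (1), together with its two edges to the hubs, is the \textit{strand} $P_h$. Its links have type $a$ to the left of the block $B_h$, and type $b$ to the right of it.

Denote by $A_h$ the tree formed by blocks $B_0,\dots,B_h$ with links of type $a$, and by $Z_h$ the tree formed by blocks $B_h,\dots,B_m$ with links of type $b$. The \textit{left half} of the converter is the tree in which $u$ is joined to the fronts of $A_0,\dots,A_m$. The \textit{right half} is the tree in which $v$ is joined to the rears of $Z_0,\dots,Z_m$.

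\begin{proposition}\label{twoways} By deleting $m+2$ edges, one can turn $K_e(a,b)$ into the disjoint union of its left half, its right half, and $C_e(b^m)$. By deleting another set of $m+2$ edges, one can turn it into the disjoint union of the same two halves and $C_e(a^m)$.
\end{proposition}

\begin{proof} For the first statement, delete from each $P_h$ the edge that enters $B_h$ from the left. For $h=0$ this is the edge at $u$. Also detach the pendant chain at $v$. The strands leave $A_0,\dots,A_{m-1}$ at $u$, and the pendant chain at $u$ is $A_m$. They leave $Z_0,\dots,Z_m$ at $v$.

For the second, delete from each $P_h$ the edge that leaves $B_h$ to the right. For $h=m$ this is the edge at $v$. Also detach the pendant chain at $u$. The strands leave $A_0,\dots,A_m$ at $u$. They leave $Z_1,\dots,Z_m$ at $v$, and the pendant chain at $v$ is $Z_0$.
\end{proof}

Separating the hubs takes $m+1$ deletions in any case. So if a converter has to be cut in both graphs, one more deletion in each of them exchanges two chains that differ in all $m$ links.

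\section{Reduction to \textsc{planar edit distance}}\label{red}

\subsection{The graphs.} We build colored graphs, and remove the colors at the end.

\begin{construction}\label{constr}

\

\textit{Input:} an agreement instance $\Phi$.

\textit{Output:} two colored graphs $G,H$.

\smallskip
\textit{Step 1.} Orient the edges of $E$ arbitrarily. Write the list of the node $i$ as $\lambda_{i,0},\dots,\lambda_{i,N_i-1}$, repeating entries if necessary so that $N_i\geq3$. The indices $p=0,\dots,N_i-1$ are the \textit{positions} of $i$.

\smallskip
\textit{Step 2.} For each position $p$ of $i$, form a \textit{cell} as follows. For every $e\in E_i$, take the converter $K_e(s,\lambda_{i,p}(e))$ if $e$ starts at $i$, and the converter $K_e(\lambda_{i,p}(e),t)$ if $e$ ends at $i$. Identify all their left hubs, and identify all their right hubs.

\smallskip
\textit{Step 3.} For each position $p$ of $i$, take two hubs $u_{i,p}^0,u_{i,p}^1$ of color $(i,p)$. For $p<N_i-1$ and $x\in\{0,1\}$, put a copy of the cell of position $p$ from $u_{i,p}^x$ to $u_{i,p+1}^x$. To obtain the graph $G_i$, put copies of the last cell from $u_{i,N_i-1}^x$ to $u_{i,0}^x$, for $x\in\{0,1\}$. To obtain $H_i$, put them from $u_{i,N_i-1}^x$ to $u_{i,0}^{1-x}$ instead. Thus $G_i$ consists of two rings of cells, and $H_i$ of one ring of double length.

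\smallskip
\textit{Step 4.} Let $G^\circ$ be the disjoint union of all $G_i$ and, for each $e\in E$, two \textit{spare chains} $C_e(s^m)$. Let $H^\circ$ be the disjoint union of all $H_i$ and, for each $e\in E$, two spare chains $C_e(t^m)$.

\smallskip
\textit{Step 5.} Add to both graphs the same path, called the \textit{spine}. Its vertices are $z_i$ for $i\in I$ and $y_e,y'_e$ for $e\in E$, and each has a new color of its own. In both graphs, join $z_i$ to $u_{i,0}^0$ and $u_{i,0}^1$. Join the fronts of the two spare chains of $e$ to $y_e$ in the first graph, and to $y'_e$ in the second. The results are $G$ and $H$.
\end{construction}

The construction takes polynomial time. All chains $C_e(w)$ with the same $e$ have the same vertex colors and the same number of edges. Hence each color occurs equally often in $G$ and $H$, and they have equally many edges. Their degrees are at most $\Delta_0=2D(m+2)+1$. Number the colors consecutively, and let $G',H'$ be the uncolored graphs of Lemma \ref{colors}. Put $\Delta=5\Delta_0+2$. This is an absolute constant.

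\begin{lemma}\label{shape} The graphs $G',H'$ are connected and have no triangles. They have treewidth at most $2$, pathwidth at most $9$, and degree at most $\Delta$.
\end{lemma}

\begin{proof} Connectivity and the degree bound are clear. Removing the hubs leaves a forest, and no tree of this forest is joined twice to the same hub. So every cycle contains two hubs. Hubs are not adjacent, so there are no triangles.

Delete vertices of degree one repeatedly, suppress the inner vertices of the strands, and merge parallel edges. Every cell becomes an edge. Each 2-connected component of the result is a cycle, or a cycle with two vertices joined by a path through $z_i$. Hence the treewidth is at most two.

A chain has a path decomposition with bags of size three: run along each block, keeping the port of the next link in the bag. For $G$ and $H$, run along the spine. At $y_e$ or $y'_e$, keep this vertex in the bag and traverse the spare chains attached to it. At $z_i$, keep $z_i,u_{i,0}^0,u_{i,0}^1$ in the bag and go around the rings cell by cell. Keep also the two hubs of the current cell, and traverse its chains one at a time. These bags have at most eight vertices. The legs of a vertex $v$ are traversed by repeating a bag that contains $v$, with two more vertices at a time.
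\end{proof}

\subsection{Justification of the reduction.} A choice without violations gives a bijection directly.

\begin{lemma}\label{complete} If $\unsat(\Phi)=0$, then $\ell_{\col}(G,H)\leq102|E|$.
\end{lemma}

\begin{proof} Suppose the maps $\lambda_{i,p_i}$ violate no edge, and let $a_e$ be the value they give to $e$. Let $\sigma$ fix the spine, and put
\[
\sigma(u_{i,p}^x)=u_{i,p}^x \quad\text{for } p\leq p_i, \qquad \sigma(u_{i,p}^x)=u_{i,p}^{1-x}\quad\text{for } p>p_i.
\]
The edges at $z_i$ are preserved. For $p\neq p_i$, the hubs of a cell of $G_i$ at position $p$ are mapped to the hubs of a cell of $H_i$ at the same position. These are copies of one cell, and we extend $\sigma$ by identifying them.

At position $p_i$, cut all converters of $G_i$ in the first way of Proposition \ref{twoways}, and all converters of $H_i$ in the second way. The same halves remain at corresponding hubs, so $\sigma$ extends over them. Detach the spare chains from the spine as well.

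It remains to match the detached chains. For each $e$, the converters of $G$ release two copies each of $C_e(a_e^m)$ and $C_e(t^m)$, and the spare chains are two copies of $C_e(s^m)$. The converters of $H$ release two copies each of $C_e(s^m)$ and $C_e(a_e^m)$, and the spare chains are two copies of $C_e(t^m)$. These are the same six chains. For each $e$, we have deleted $4(m+2)+2=102$ edges of $G$.
\end{proof}

For the converse, fix any color preserving bijection $\sigma:V(G^\circ)\to V(H^\circ)$. Write $\sigma(u_{i,p}^x)=u_{i,p}^{x+\epsilon_{i,p}}$, with addition modulo two. Call a position $p<N_i-1$ of $i$ \textit{twisted} if $\epsilon_{i,p}\neq\epsilon_{i,p+1}$. Call the last position twisted if $\epsilon_{i,N_i-1}=\epsilon_{i,0}$. Going once around the ring, we see that every node has a twisted position. At a twisted position, the pair of hubs of a cell of $G_i$ is never mapped to the pair of hubs of a cell of $H_i$. The strands at twisted positions, in either graph, are also called twisted.

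A strand of $G^\circ$ is \textit{cut} if the path in it between its hubs contains a lost edge. Every twisted strand of $G^\circ$ is cut. Indeed, otherwise the image of this path would join two hubs of $H^\circ$ without meeting a third one, so these hubs would belong to one cell. By the same argument for $\sigma^{-1}$, every twisted strand of $H^\circ$ contains a missed edge.

An edge of $G^\circ$ or $H^\circ$ \textit{belongs} to $e\in E$ if it has an end in a chain $C_e(w)$. Every edge belongs to exactly one $e$, which is determined by the colors of its ends. Let $\ell_e$ be the number of lost edges that belong to $e$. Equally many edges belong to $e$ in the two graphs, so $\ell_e$ is also the number of missed edges that belong to $e$.

\begin{lemma}\label{sound} Let $e$ be an edge from $i$ to $j$. Then $\ell_e\geq100$. If $\ell_e=100$, then $i$ and $j$ have exactly one twisted position each, say $p$ and $q$, and $\lambda_{i,p}(e)=\lambda_{j,q}(e)$.
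\end{lemma}

\begin{proof} Assume that $\ell_e\leq100$. In this proof we consider only the edges, chains, strands and roots that belong to $e$.

Each twisted position of $i$ or $j$ gives $2(m+1)=48$ twisted strands in each graph. Since $3\cdot48>100$, the nodes $i,j$ have one twisted position each. Denote them by $p,q$, and put $a=\lambda_{i,p}(e)$ and $b=\lambda_{j,q}(e)$. The twisted strands of $i$ have links of types $s,a$ only, and those of $j$ have links of types $b,t$ only. There are $96$ twisted strands in each graph. Therefore
\begin{equation}\label{few}
\text{at most $4$ lost edges and at most $4$ missed edges lie outside the twisted strands.}
\end{equation}

Delete the lost edges from $G^\circ$ and the missed edges from $H^\circ$. Call a component of either resulting graph a \textit{free piece} if it lies in a chain of $e$ and contains no hub. The map $\sigma$ matches the free pieces of the two graphs, preserving links and their types. Let $F$ be their number in each graph.

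Regard a chain of $G^\circ$, together with the hubs joined to it, as a tree. If it loses $x$ edges, it falls into $x+1$ subtrees. Of these, $x-1$ are free pieces for a cut strand, $x$ for any other strand or a pendant chain, and $x+1$ for each of the two spare chains. Adding over all chains, we get
\begin{equation}\label{pieces}
\ell_e=(\text{number of cut strands})+F-2\geq94+F.
\end{equation}
In particular, $F\leq6$. We will show that $a=b$ and $F\geq6$, which proves the lemma.

For $\nu\in\{i,j\}$ and a type $c$, let $\delta_\nu(c)$ be the number of lost links of type $c$ in $G_\nu$, minus the number of missed links of type $c$ in $H_\nu$. Let $\varphi^G_\nu(c)$ and $\varphi^H_\nu(c)$ be the numbers of links of type $c$ in the free pieces that lie in $G_\nu$ and in $H_\nu$ respectively.

\smallskip
\textbf{Claim.} We have $\delta_\nu(c)=\varphi^H_\nu(c)-\varphi^G_\nu(c)$ for all $c$, and $\sum_{c\in T}\delta_\nu(c)\leq6$.

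\smallskip
\textit{Proof of Claim.} The graphs $G_\nu,H_\nu$ are made of the same chains. So they have equally many roots, and equally many links of type $c$. After the deletions, $\sigma$ maps the components that contain hubs of $G_\nu$ isomorphically onto the components that contain hubs of $H_\nu$. Every link outside these components is lost, missed, or in a free piece. This gives the first statement. It also shows that the free pieces in $G_\nu$ contain the same number $\eta$ of roots as the free pieces in $H_\nu$.

A free piece with $x$ links meets $x+1$ blocks, and its links end at distinct roots. So it has $x$ or $x+1$ roots. Hence $\sum_c\varphi^G_\nu(c)$ and $\sum_c\varphi^H_\nu(c)$ both lie between $\eta-F$ and $\eta$. Since $F\leq6$, the claim follows.

\smallskip
Now count over the whole graphs. The number of lost links of type $c$ minus the number of missed ones equals the number of links of type $c$ in $G^\circ$ minus their number in $H^\circ$. Only the spare chains contribute to this difference. It is $2m=46$ for $c=s$, it is $-46$ for $c=t$, and it is $0$ otherwise.

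Twisted strands with links of type $s$ occur only at the node $i$, and twisted strands with links of type $t$ occur only at $j$. By (\ref{few}),
\[
\delta_i(s)\geq42, \qquad \delta_j(t)\leq-42, \qquad \sum_{c\neq s,a}\delta_i(c)\geq-4.
\]
With the claim, this gives
\[
\delta_i(a)\leq6-42+4=-32.
\]
If $a\neq b$, then twisted strands with links of type $a$ also occur only at $i$. Then (\ref{few}) gives $\delta_i(a)\geq-4$, a contradiction. Hence $a=b$.

Finally, by the claim, $\varphi_i^H(s)\geq42$, $\varphi_i^G(a)\geq32$ and $\varphi_j^G(t)\geq42$. The types $s,a,t$ are distinct, and the two graphs have isomorphic free pieces. So the $F$ free pieces of $G^\circ$ contain at least $116$ links. Each contains at most $m=23$, and $5\cdot23<116$. Hence $F\geq6$, and $\ell_e\geq100$ by (\ref{pieces}).
\end{proof}

\begin{thm}\label{works} We have $\ell(G',H')\geq102|E|+\unsat(\Phi)$. If $\unsat(\Phi)=0$, then equality holds.
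\end{thm}

\begin{proof} By Lemma \ref{colors}, $\ell(G',H')=\ell_{\col}(G,H)$. A color preserving bijection $V(G)\to V(H)$ fixes the spine. So it loses the $2|E|$ edges from the spare chains to the spine, and it restricts to a bijection $V(G^\circ)\to V(H^\circ)$. Pick a twisted position at every node. The corresponding choice violates at least $\unsat(\Phi)$ edges. By Lemma \ref{sound}, $\ell_e\geq101$ for these edges, and $\ell_e\geq100$ for all others. This proves the inequality. The last statement follows from Lemma \ref{complete}.
\end{proof}

\section{Passing to 3-connected graphs}\label{three}

Let $X$ be a connected plane graph of degree at most $\Delta$, with the edges at each vertex $v$ numbered $1,\dots,\deg v$ clockwise. For $M\geq5$, define a graph $X[M]$ as follows. Replace each vertex $v$ by a wheel with center $v$ and rim vertices $v_{h,x}$, where $1\leq h\leq\Delta$ and $1\leq x\leq M$, placed clockwise in lexicographic order. If an edge $uv$ has number $h$ at $u$ and number $h'$ at $v$, replace it by the $M$ \textit{rungs} $u_{h,x}v_{h',M+1-x}$.

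The graph $X[M]$ is planar: draw the wheels in small disks around the vertices, and the rungs parallel to the edges. It is 3-connected, since after the deletion of two vertices every wheel is still connected and every edge of $X$ still has a rung. Its pathwidth is bounded in terms of $\Delta$ and the pathwidth of $X$, independently of $M$. To see this, add to each bag containing $v$ the $2\Delta$ vertices $v_{h,1},v_{h,M}$. The remaining vertices form paths and ladders. Each of these has pathwidth at most two, and has all its outside neighbors in one bag.

Let $Y$ be another such plane graph. A bijection $\sigma:V(X)\to V(Y)$ is \textit{regular} at $v$ if it maps the edges at $v$ onto the edges at $\sigma(v)$ and preserves their numbers at these vertices.

\begin{lemma}\label{wheels} We have $\ell(X[M],Y[M])\geq(M-4)\,\ell(X,Y)$. If some bijection $V(X)\to V(Y)$ loses at most $l$ edges and is regular at all but at most $q$ vertices, then $\ell(X[M],Y[M])\leq Ml+\Delta q$.
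\end{lemma}

\begin{proof} Let $\tau$ be a bijection from the vertices of $X[M]$ to those of $Y[M]$. Choose a bijection $\pi:V(X)\to V(Y)$ that agrees with $\tau$ on all centers that $\tau$ maps to centers. Each edge $uv$ of $X$ gives $M$ paths from $u$ to $v$, made of a spoke, a rung and a spoke. All these paths, over all edges of $X$, are edge-disjoint.

Suppose that $\pi$ loses $uv$. If $\tau(u)$ or $\tau(v)$ is a rim vertex, it has degree at most four, so at most four of the $M$ paths are preserved by $\tau$. Otherwise $\tau(u),\tau(v)$ are centers with no rung between their wheels. No path of length three joins them, so none of the $M$ paths is preserved. This proves the first statement.

Now let $\sigma$ be a bijection as in the second statement. For each $v$, choose a permutation $\rho_v$ of $\{1,\dots,\Delta\}$ that takes the number of every preserved edge at $v$ to the number of its image at $\sigma(v)$. Take the identity if $\sigma$ is regular at $v$. Map $v$ to $\sigma(v)$, and $v_{h,x}$ to $\sigma(v)_{\rho_v(h),x}$. This loses only the rungs of lost edges, and at most $\Delta$ rim edges for each vertex where $\sigma$ is not regular.
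\end{proof}

\begin{lemma}\label{embed} One can compute in polynomial time plane embeddings and numberings of $G',H'$ with the following property. If $\unsat(\Phi)=0$, then some bijection loses at most $102|E|$ edges and is regular at all but at most $420|E|$ vertices.
\end{lemma}

\begin{proof} Order the chains of each cell, in the same way in all copies of that cell. At a hub, list the strands of the next cell in order, then the strands of the previous cell in reverse order, and then the pendant chains of the next and of the previous cell. After these, list the edge to the spine, if there is one, and the legs. At a vertex of a chain, list its neighbors in $G$ or $H$ by increasing color (their colors are distinct), and then the legs. At a new vertex of a leg, list first the edge toward the old vertex. Use any order on the spine.

These cyclic orders come from a plane embedding. Bridges can be inserted at arbitrary corners, so it is enough to check this after deleting all bridges. Then only hubs have degree more than two. Draw each ring with the strands of each cell parallel and the first strand innermost. In $H'$, draw the path through $z_i$ in the inner face of the ring.

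Take the bijection from the proof of Lemma \ref{complete}, and extend it over the legs in order. It is regular everywhere, except possibly at the vertices that lie in errors, at the four hubs of the cells at each position $p_i$, and on the spine. Since $|I|\leq2|E|$, the number of these vertices is at most $408|E|+4|I|+(|I|+2|E|)\leq420|E|$.
\end{proof}

\section{Parameterized complexity}\label{compl}

\begin{thm}\label{main} Restrict \textsc{planar edit distance} to connected graphs of treewidth at most $2$, pathwidth at most $9$, and degree at most the absolute constant $\Delta$. Then the following holds, where $f$ is any computable function.
\begin{enumerate}
\item The problem is W[1]-hard in terms of $k$.
\item Under ETH, it cannot be solved in time $f(k)n^{o(k/\log k)}$.
\item Under ETH, there is an absolute constant $\varepsilon>0$ such that no algorithm with running time $f(k)n^{O(1)}$ distinguishes pairs at distance at most $k$ from pairs at distance more than $(1+\varepsilon)k$.
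\end{enumerate}
\end{thm}

\begin{proof} Take an instance of \textsc{binary csp} of size $N$ with $r$ constraints. Apply Lemma \ref{agree} and Construction \ref{constr}, and form $G',H'$. This takes polynomial time, so $n=N^{O(1)}$. The graphs are of the required kind by Lemma \ref{shape}. Put $k=204|E|$, so that $k=\Theta(r)$.

Recall that $d=2\ell$. By Theorem \ref{works} and Lemma \ref{agree}, $d(G',H')\leq k$ if and only if the instance is satisfiable. So (1) and (2) follow from the corresponding parts of Theorem \ref{known}.

Suppose every assignment violates at least $\varepsilon_0r$ constraints. Then
\[
d(G',H')\geq k+2\unsat(\Phi)\geq k+\varepsilon_0r\geq\Big(1+\frac{\varepsilon_0}{204(D+1)}\Big)k.
\]
Hence (3) follows from Theorem \ref{known}(3), with $\varepsilon=\varepsilon_0/(205(D+1))$.
\end{proof}

The graphs above have many plane embeddings. The next theorem shows that the problem stays hard when the embedding is unique.

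\begin{thm}\label{main3} \textsc{planar edit distance} is W[1]-hard in terms of $k$ for 3-connected planar graphs whose pathwidth is bounded by an absolute constant.
\end{thm}

\begin{proof} Form $G',H'$ as in the previous proof, and embed them by Lemma \ref{embed}. Put $l=102|E|$, $q=420|E|$, and $M=4l+\Delta q+5$. The graphs $G'[M],H'[M]$ are planar and 3-connected, and have bounded pathwidth.

If $\unsat(\Phi)=0$, then $\ell(G'[M],H'[M])\leq Ml+\Delta q$ by Lemmas \ref{wheels} and \ref{embed}. Otherwise, by Theorem \ref{works} and Lemma \ref{wheels},
\[
\ell(G'[M],H'[M])\geq(M-4)(l+1)=Ml+\Delta q+1.
\]
So we have a polynomial time reduction from \textsc{binary csp} with $k=2(Ml+\Delta q)=O(r^2)$.
\end{proof}

Lastly, define the \textit{vertex deletion distance} of two graphs of the same order as the least $k$ such that they become isomorphic after $k$ vertices are deleted from each. Computing it is the maximum common induced subgraph problem, parameterized by the number of vertices left out.

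\begin{thm}\label{mainv} Statements (1)--(3) of Theorem \ref{main} hold for the vertex deletion distance of connected graphs whose degree and pathwidth are bounded by absolute constants.
\end{thm}

\begin{proof} Take the line graphs $L(G'),L(H')$. They are connected, have the same order, and have degree less than $2\Delta$. Their pathwidth is less than $10\Delta$: replace each bag by the set of edges that meet it.

Let $S,S'$ be sets of edges of $G',H'$ respectively. Then $L(G')-S=L(G'-S)$, and similarly for $H'$. By Whitney's theorem \cite{Whit}, two connected graphs with at least one edge and with isomorphic line graphs are isomorphic, unless they are $K_3$ and $K_{1,3}$. The graphs $G',H'$ have no triangles and have the same order. Applying the theorem to components, we see that $L(G')-S\cong L(H')-S'$ if and only if $G'-S\cong H'-S'$.

Hence the vertex deletion distance of the line graphs equals $\ell(G',H')$. The proof of Theorem \ref{main} now applies with $k=102|E|$.
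\end{proof}

\begin{rem} The line graphs in Theorem \ref{mainv} are not planar, and we do not determine the complexity of the vertex deletion distance for planar graphs. The factor $\log k$ in Theorem \ref{main}(2) comes entirely from Theorem \ref{known}(2). Our reduction is linear in the parameter, so any better lower bound for \textsc{binary csp} in terms of the number of constraints carries over.
\end{rem}

\end{document}
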